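\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Out{\mathrm{Out}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\IO{\mathrm{IO}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Centers and Frattini subgroups of profinite completions of Torelli and Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masbaum and Reid asked whether, in genus $g\geq 3$, the profinite completions of the Mapping Class Group and of the Torelli group have trivial center and trivial Frattini subgroup. For the Torelli group we show that both of these subgroups contain a copy of $\wh\BZ$. The reason is that the Casson invariant takes every integer value on the intersection of any term of the Johnson filtration with any finite index subgroup of the Mapping Class Group. In the congruence completion, by contrast, we show that there is no non-trivial pronilpotent normal subgroup. Finally, if the Mapping Class Group is good in the sense of Serre, then the center of the profinite Torelli group is not even finitely generated.
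\end{abstract}

\section{Introduction}

The following notation is used throughout. Let $\Sigma_g$ be a closed orientable surface of genus $g\geq 3$, let $\Gamma_g$ be its Mapping Class Group, and put $\pi=\pi_1(\Sigma_g)$ and $H=H_1(\Sigma_g,\BZ)$. The $k$-th term $J_k$ of the Johnson filtration is the kernel of $\Gamma_g\to\Out(\pi/\gamma_{k+1}\pi)$. Thus $J_1=\I_g$ is the Torelli group and $J_2=\K_g$ is the Johnson kernel.

We write $\wh G$ for the profinite completion of a group $G$. The center of a profinite group $P$ is denoted by $Z(P)$. Its {\em Frattini subgroup} $\Phi(P)$ is the intersection of the maximal open subgroups, and is always pronilpotent \cite[\S 2.8]{RZ}.

Platonov \cite{Pl} showed that in a finitely generated linear group $G$, the intersection $\Phi_f(G)$ of the maximal subgroups of finite index is nilpotent. Ivanov \cite{Iv} asked for the same statement for finitely generated subgroups of $\Gamma_g$. Masbaum and Reid \cite{MR} proved that $\Phi_f(G)=1$ when $G$ is normal in $\Gamma_g$ or contains a finite index subgroup of $\I_g$, and Ivanov's question has now been answered by Detcherry and Kalfagianni \cite{DK}. Behind \cite{MR} lay four questions about the completions themselves.

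\medskip
\noindent{\bf Questions:} (Masbaum--Reid \cite{MR})
\[
\begin{array}{ll}
(1)\ \text{Is } Z(\wh\Gamma_g)=1\,? \qquad\qquad & (1')\ \text{Is } \Phi(\wh\Gamma_g)=1\,?\\[3pt]
(2)\ \text{Is } Z(\wh\I_g)=1\,? & (2')\ \text{Is } \Phi(\wh\I_g)=1\,?
\end{array}
\]

Our first result answers Questions 2 and $2'$ in the negative.

\begin{theorem}\label{center}
Let $N$ be the Torelli group $\I_g$, or any finitely generated term $J_k$ of the Johnson filtration. Then both $Z(\wh N)$ and $\Phi(\wh N)$ contain a closed subgroup isomorphic to $\wh\BZ$. If $k\geq 2$, then $\wh\BZ$ is a direct factor of $\wh N$.
\end{theorem}

The group $\I_g$ is finitely generated by \cite{Jo2}. So are $\K_g$ for $g\geq 4$, and $J_k$ for $k\geq3$ and $g\geq 2k-1$, by \cite{CEP}.

The central elements come from 3-dimensional topology. Fix a Heegaard splitting of $S^3$ along $\Sigma_g$. Regluing it by $\phi\in\I_g$ produces an integral homology sphere, whose Casson invariant we denote by $\lambda(\phi)$.

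\begin{theorem}\label{casson}
For every $k\geq 1$ and every finite index subgroup $\Gamma'$ of $\Gamma_g$, we have $\lambda(J_k\cap\Gamma')=\BZ$.
\end{theorem}

\noindent{\bf Remarks:} (1) Theorem \ref{casson} appears to be new already for $\Gamma'=\Gamma_g$. Hain \cite{Ha} showed that $\lambda$ does not vanish on any $J_k$, and Faes \cite{Fa} constructed an element of $J_4$ on which it equals $1$.

\smallskip
\noindent (2) The closest earlier work is that of Hain and Matsumoto \cite{HaM} and of Nowak \cite{No}. The former show that the pro-$\ell$ completion of $\I_g$ does not embed in the relative pro-$\ell$ completion of $\Gamma_g$. The latter combines this with a theorem of Deligne \cite{De} to show that $\Gamma_g/\gamma_c\I_g$ is not residually finite for $c\geq 3$. The bare fact that $Z(\wh\I_g)\neq 1$ can be deduced from Nowak's theorem and Lemma \ref{central} below. Deligne's theorem is our main input too, but we use its sharp integral form. The contrast between it and the behaviour of central extensions of $\Gamma_g$ was studied by Funar and Pitsch \cite{FP}.

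\medskip
We next turn to Questions 1 and $1'$. The {\em congruence completion} $\check\Gamma_g$ is the closure of $\Gamma_g$ in $\Out(\wh\pi)$. The kernel of $\wh\Gamma_g\to\check\Gamma_g$ is the {\em congruence kernel}, and the congruence subgroup problem asks whether it is trivial. Hoshi and Mochizuki \cite{HM} showed that $Z(\check\Gamma_g)=1$. We prove the following, which applies to all the subgroups of $\Gamma_g$ treated in \cite[Theorem 1.1]{MR}.

\begin{theorem}\label{congruence}
Let $G$ be a normal subgroup of $\Gamma_g$, or a subgroup containing a finite index subgroup of $\I_g$. Let $\overline G$ be its closure in $\check\Gamma_g$. Then every closed pronilpotent normal subgroup of $\overline G$ is trivial. In particular $\Phi(\overline G)=Z(\overline G)=1$.
\end{theorem}

It follows that $\Phi(\wh\Gamma_g)$ lies in the congruence kernel. We do not settle Questions 1 and $1'$ themselves; see \S\ref{final}.

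Our last result indicates that the subgroup found in Theorem \ref{center} may be only a small part of the center. A group $\Gamma$ is {\em good} if $H^*(\wh\Gamma,M)\to H^*(\Gamma,M)$ is an isomorphism for every finite module $M$. It is not known whether $\Gamma_g$ is good. Let $\IO_n$ denote the kernel of $\Out(F_n)\to\GL(n,\BZ)$.

\begin{theorem}\label{good}
If $\Gamma_g$ is good, then no Sylow subgroup of $Z(\wh\I_g)$ is topologically finitely generated. Likewise, if $n\geq 3$ and $\Out(F_n)$ is good, then no Sylow subgroup of $Z(\wh{\IO}_n)$ is topologically finitely generated.
\end{theorem}

\section{Producing central elements}

The first lemma is standard, and is the link between Question 2 and the topology induced on $\I_g$ that was pointed out in \cite{MR}.

\begin{lemma}\label{central}
Let $N$ be a finitely generated normal subgroup of a group $\Gamma$. Then the kernel of $\wh N\to\wh\Gamma$ is central in $\wh N$.
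\end{lemma}

\begin{proof}
Since $N$ is finitely generated, $\Aut(\wh N)$ is a profinite group. Hence the conjugation action of $\Gamma$ extends to a continuous homomorphism $\wh\Gamma\to\Aut(\wh N)$. The composite $\wh N\to\wh\Gamma\to\Aut(\wh N)$ agrees with conjugation on the dense subgroup $N$, and so on all of $\wh N$.
\end{proof}

\begin{lemma}\label{frattini}
If $C$ is a closed central subgroup of a profinite group $P$, then $\Phi(C)\subset\Phi(P)$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal open subgroup of $P$. If $C\subset M$ then $\Phi(C)\subset M$. Otherwise $P=MC$, so that $M$ is normal and $C/(M\cap C)\cong P/M$ has prime order. Then $M\cap C$ is maximal in $C$, and again $\Phi(C)\subset M$.
\end{proof}

We also use two facts about polycyclic groups (see \cite{Se}).

\begin{enumerate}
\item[(P1)] The profinite topology of a polycyclic group induces the full profinite topology on each subgroup.
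\item[(P2)] If $U$ is a unipotent subgroup of $\GL(r,\BZ)$, then every finite index subgroup of $U$ contains the intersection of $U$ with a principal congruence subgroup.
\end{enumerate}

\section{The Casson invariant and a central extension}

In this section a superscript $1$ refers to the surface obtained from $\Sigma_g$ by removing an open disc. The natural map $\Gamma_g^1\to\Gamma_g$ sends $J_k^1$ into $J_k$, and is onto on Torelli groups and on Johnson kernels. We regard $\lambda$ also as a function on $\I_g^1$.

Let $\wt\Sp(2g,\BZ)$ be the preimage of $\Sp(2g,\BZ)$ in the universal cover of $\Sp(2g,\mathbf R)$. It is a central extension of $\Sp(2g,\BZ)$ by an infinite cyclic group $\langle z\rangle$. Let $b$ be a normalized integral cocycle defining it. Pulling back to $\Gamma_g^1$ gives a group $\wt\Gamma=\Gamma_g^1\times\BZ$ with multiplication
\[
(\phi,m)(\psi,n)=\bigl(\phi\psi,\ m+n+b(\phi_*,\psi_*)\bigr).
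\]
Identify $\phi\in\I_g^1$ with $(\phi,0)$, and $z$ with $(1,1)$. We obtain an exact sequence
\begin{equation}\label{seq}
1\longrightarrow\I_g^1\longrightarrow\wt\Gamma\longrightarrow\wt\Sp(2g,\BZ)\longrightarrow 1 .
\end{equation}

What we need from the literature is the following.

\begin{enumerate}
\item[(A)] (Deligne \cite{De}) Every finite index subgroup of $\wt\Sp(2g,\BZ)$ contains $z^2$.

\item[(B)] (Meyer \cite{Me}, Turaev \cite{Tu}) Meyer's signature cocycle $\sigma$ on $\Sp(2g,\BZ)$ is cohomologous to $\pm4b$.

\item[(C)] (Morita \cite{Mo1}) There are a crossed homomorphism $\chi:\Gamma_g^1\to H$, vanishing on $\K_g^1$, and a function $d:\Gamma_g^1\to\BZ$ with the following properties. The coboundary of $d$ is $\pm c\pm3\sigma$, where $c(\phi,\psi)$ is the intersection number $\chi(\phi)\cdot\phi_*\chi(\psi)$. On $J_3^1$ we have $d=\pm24\lambda$.

\item[(D)] (Morita \cite{Mo2}) If $\phi,\psi\in\I_g^1$ and at least one of them lies in $\K_g^1$, then $\lambda(\phi\psi)=\lambda(\phi)+\lambda(\psi)$.
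\end{enumerate}

The function $d$ is Morita's core of the Casson invariant. The signs in (B) and (C) depend on conventions and will play no role. Statement (D) passes at once to $\I_g$ and $\K_g$; in particular $\lambda$ is a homomorphism on $\K_g$.

For a commutative ring $R$, let $E(R)$ be the group of triples $(x,s,B)$ with $x\in H\otimes R$, $s\in R$ and $B\in\Sp(2g,R)$, under
\[
(x,s,B)(x',s',B')=(x+Bx',\ s+s'+x\cdot Bx',\ BB').
\]

\begin{proposition}\label{theta}
There is a homomorphism $\theta:\wt\Gamma\to E(\BZ)$ such that
\[
\theta(z)=(0,\pm12,1),\qquad \theta(\psi)=(0,\pm24\lambda(\psi),1)\quad\text{for all }\psi\in J_3^1 .
\]
\end{proposition}

\begin{proof}
By (B), $\sigma=\pm4b+\delta f$ for some integer valued function $f$ on $\Sp(2g,\BZ)$. Both cocycles are normalized, so $f(1)=0$. By (C), a suitable choice of signs in $u(\phi)=\pm d(\phi)\pm3f(\phi_*)$ gives
\[
u(\phi\psi)=u(\phi)+u(\psi)+c(\phi,\psi)-12\,\varepsilon\, b(\phi_*,\psi_*)
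\]
for some $\varepsilon=\pm1$. This identity says precisely that
\[
\theta(\phi,m)=\bigl(\chi(\phi),\ u(\phi)+12\varepsilon m,\ \phi_*\bigr)
\]
is a homomorphism. On $J_3^1$ we have $\chi=0$ and $u=\pm d=\pm24\lambda$.
\end{proof}

Note that $z^2$ and an element of $J_3^1$ with Casson invariant $\pm1$ have the same image under $\theta$. This coincidence of constants is what gives all of $\BZ$ in Theorem \ref{casson}.

\section{Proofs of Theorems \ref{casson} and \ref{center}}

\noindent{\bf Proof of Theorem \ref{casson}:} We may assume that $k\geq3$ and that $\Gamma'$ is normal. Then $\lambda(J_k\cap\Gamma')$ is a subgroup of $\BZ$ by (D). It is therefore enough to find, for each $m\geq2$, an element of $J_k\cap\Gamma'$ whose Casson invariant is $\pm1$ modulo $m$.

Consider the homomorphism to a finite group
\[
\Theta:\wt\Gamma\longrightarrow(\Gamma_g/\Gamma')\times E(\BZ/24m\BZ),
\]
whose first component is the projection and whose second is the reduction of $\theta$. Put $N=\I_g^1\cap\ker\Theta$, a normal subgroup of finite index in $\I_g^1$.

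Let $F$ be the (free) fundamental group of the surface with boundary, and $I$ the augmentation ideal of $\BZ F$. The group $\Gamma_g^1$ acts on the finitely generated free abelian group $\BZ F/I^{k+1}$. By Magnus' theorem on dimension subgroups, the kernel of this action is $J_k^1$. Moreover $\I_g^1$ acts unipotently, since it acts trivially on each $I^j/I^{j+1}$. So (P2) provides a finite index subgroup $\Gamma''$ of $\Gamma_g^1$ with
\begin{equation}\label{close}
\Gamma''\cap\I_g^1\subset NJ_k^1 .
\end{equation}

Let $\Delta$ be the intersection of $\ker\Theta$ with the preimage of $\Gamma''$ in $\wt\Gamma$. This has finite index, so by (A) its image in $\wt\Sp(2g,\BZ)$ contains $z^2$. By (\ref{seq}) there is some $\phi\in\I_g^1$ with $\phi z^2\in\Delta$. In particular $\phi\in\Gamma''$, and (\ref{close}) allows us to write $\phi=\nu\psi$ with $\nu\in N$ and $\psi\in J_k^1$. Then
\[
\Theta(\psi)=\Theta(\phi)=\Theta(z)^{-2}.
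\]
Comparing first components shows that the image of $\psi$ in $\Gamma_g$ lies in $J_k\cap\Gamma'$. Comparing second components, and using Proposition \ref{theta}, gives $24\lambda(\psi)\equiv\pm24 \pmod{24m}$. Thus $\lambda(\psi)\equiv\pm1\pmod m$, as required.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{center}:} Let $L$ be the closure of $N\cap\K_g$ in $\wh N$. We first check that $\lambda$ extends to a continuous homomorphism $\wh\lambda:L\to\wh\BZ$.

If $N=J_k$ with $k\geq2$, then $L=\wh N$ and this is immediate from (D). Suppose that $N=\I_g$. Let $\phi\in\I_g$ and $\psi\in\K_g$, and put $\psi'=\phi\psi\phi^{-1}$. Applying (D) to both sides of $\phi\psi=\psi'\phi$ gives $\lambda(\psi')=\lambda(\psi)$. So $\lambda$ defines a homomorphism on the subgroup $\K_g/[\I_g,\K_g]$ of $\I_g/[\I_g,\K_g]$. The latter group is finitely generated and nilpotent, because $\I_g/\K_g$ is abelian. By (P1), $\lambda$ is continuous for the topology that $\wh\I_g$ induces on $\K_g$, and so it extends to $L$.

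For each finite index subgroup $\Gamma'$ of $\Gamma_g$, consider the set
\[
\{\phi\in N\cap\K_g\cap\Gamma'\ :\ \lambda(\phi)=1\}.
\]
It is non-empty by Theorem \ref{casson}. The closures of these sets in $L$ have the finite intersection property, so they have a common point $\zeta$. By construction $\wh\lambda(\zeta)=1$, and $\zeta$ maps to the identity of $\wh\Gamma_g$. Lemma \ref{central} shows that $\zeta$ is central in $\wh N$.

Let $C$ be the closed subgroup generated by $\zeta$. The map $\wh\BZ\to C$, $t\mapsto\zeta^t$, has $\wh\lambda$ as a left inverse, so $C\cong\wh\BZ$. By Lemma \ref{frattini}, $\Phi(\wh N)$ contains $\Phi(C)\cong\prod_p p\BZ_p\cong\wh\BZ$. Finally, when $k\geq2$ the homomorphism $\wh\lambda$ is defined on all of $\wh N$, and $\wh N=C\times\ker\wh\lambda$.\qed

\section{Proof of Theorem \ref{congruence}}

Let $A$ be the closure in $\Aut(\wh\pi)$ of the group of orientation-preserving automorphisms of $\pi$. It contains the inner automorphisms of $\wh\pi$, and the quotient is $\check\Gamma_g$. Let $T$ be the kernel of $\check\Gamma_g\to\Sp(2g,\wh\BZ)$. By the congruence subgroup property for $\Sp(2g,\BZ)$ \cite{BMS}, $T$ is the closure of $\I_g$.

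Represent $\Sigma_g$ as a regular $4g$-gon with opposite sides identified, and base $\pi$ at the center. The segments joining the midpoints of opposite sides give simple loops $a_1,\dots,a_{2g}$. These generate $\pi$ and form a basis of $H$. Any two of them meet only at the base point, where they cross transversally.

Fix a prime $\ell$. For a characteristic subgroup $K$ of finite index in $\pi$, let $\Sigma_K$ be the corresponding cover, and put $H_K=H_1(\Sigma_K,\BZ_\ell)$. This is the maximal abelian pro-$\ell$ quotient of $\wh K$. The group $A$ acts continuously on $H_K$, preserving the intersection form, and $\wh\pi$ acts through the deck group $\pi/K$. Let $L_K(a_i)\subset H_K$ be the span of the components of the preimage of $a_i$.

We will use the fact that the classes of a family $C$ of disjoint simple closed curves on a closed orientable surface $S$ span a direct summand of $H_1(S,\BZ)$. Indeed, the quotient embeds in the torsion-free group $H_1(S,C)\cong H^1(S\setminus C)$.

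The proof of the next lemma is given in \S\ref{lemmaproof}. The idea of recognizing profinite simple closed curves from the homology of finite covers goes back to work of Boggi and Zalesskii \cite{BZ} and of Hoshi and Mochizuki \cite{HM}.

\begin{lemma}\label{star}
Suppose that $h\in A$ acts trivially on $H\otimes\wh\BZ$ and preserves $L_K(a_i)$ for all $K$ and all $i$. Then $h$ is an inner automorphism of $\wh\pi$.
\end{lemma}

We also need the following observation.

\begin{lemma}\label{johnson}
An element of $\check\Gamma_g$ which centralizes a finite index subgroup of $\I_g$ lies in $T$.
\end{lemma}

\begin{proof}
The Johnson homomorphism \cite{Jo1} maps $\I_g$ onto $W=\Lambda^3H/H$. It is defined by the action on $\pi/\gamma_3\pi$, so it extends to a continuous $\check\Gamma_g$-equivariant homomorphism $T\to W\otimes\wh\BZ$. An element as in the statement therefore acts trivially on $W\otimes\BQ_q$ for every prime $q$. Since $g\geq3$, the action of $\Sp(2g,\BQ_q)$ on this space is faithful: its kernel is a proper normal subgroup, hence central, and $-1$ acts by $-1$.
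\end{proof}

\begin{proposition}\label{prop}
Let $p$ be a prime. A closed pro-$p$ subgroup $P$ of $\check\Gamma_g$ with open normalizer is trivial.
\end{proposition}

\begin{proof}
Choose $\ell\neq p$. Let $U$ be the normalizer of $P$, and let $\wt P$ and $\wt U$ be the preimages of $P$ and $U$ in $A$. Fix $K$ and $i$.

The image of $\wt P$ in $\GL(H_K)$ has a finite normal subgroup, coming from $\wh\pi$, with pro-$p$ quotient. As $\GL(H_K)$ is virtually pro-$\ell$, this image is finite. It is normalized by $\wt U$, and hence centralized by an open subgroup of $A$.

Let $m$ be the order of $a_i$ in $\pi/K$. The $m$-th power of the Dehn twist about $a_i$ lifts to the product of the twists about the components $\alpha$ of the preimage of $a_i$. So there is an element of $A$ acting on $H_K$ as $1+D$, where
\[
D(v)=\pm\sum_\alpha(v\cdot\alpha)\,\alpha,\qquad D^2=0 .
\]
Some positive power $1+rD$ commutes with $\wt P$, and so $D$ does as well.

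For a rational homology class $v$ we have $v\cdot D(v)=\pm\sum_\alpha(v\cdot\alpha)^2$. Hence the kernel of $D$ is the annihilator of the classes $\alpha$, and the rank of $D$ is the rank of their span. It follows that the image of $D$ has finite index in the direct summand $L_K(a_i)$. Therefore $\wt P$ preserves $L_K(a_i)$.

Lemma \ref{star} now gives $P\cap T=1$. Consequently $[P,U\cap T]\subset P\cap T=1$, so $P$ centralizes the finite index subgroup $U\cap\I_g$ of $\I_g$. By Lemma \ref{johnson}, $P\subset T$, and so $P=1$.
\end{proof}

We can now prove Theorem \ref{congruence}. The Sylow subgroups of a pronilpotent group are characteristic, so it suffices to show, for every prime $p$, that the largest closed normal pro-$p$ subgroup $P$ of $\overline G$ is trivial.

If $G$ is normal in $\Gamma_g$, then $P$ is normal in $\check\Gamma_g$, and Proposition \ref{prop} applies.

Suppose instead that $G$ contains a finite index subgroup $N$ of $\I_g$. As $\I_g$ is finitely generated, we may take $N$ to be normal in $\Gamma_g$. By the case already proved, $P\cap\overline N=1$. Hence $P$ lies in the centralizer $C$ of $\overline N$ in $\check\Gamma_g$. By Lemma \ref{johnson} we have $C\subset T$, while $C\cap\overline N=Z(\overline N)=1$, again by the case already proved. Since $\overline N$ has finite index in $T$, the normal subgroup $C$ of $\check\Gamma_g$ is finite. Its subgroup $P$ thus has open normalizer, and $P=1$ by Proposition \ref{prop}.\qed

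\section{Proof of Lemma \ref{star}}\label{lemmaproof}

For $x\in\wh\pi$, let $[x]_K\in H_K$ be the class of $x^m$, where $m$ is the order of $x$ in $\pi/K$. Then $h[x]_K=[h(x)]_K$, and $y[x]_K=[yxy^{-1}]_K$ for $y\in\wh\pi$. The components of the preimage of $a_i$ have classes $y[a_i]_K$, with $y\in\pi/K$.

\medskip
\noindent{\bf Step 1.} {\em For each $i$ there is $y_i\in\wh\pi$ such that $h[a_i]_K=y_i[a_i]_K$ for all $K$.}

\smallskip
Write $a=a_i$ and $x=h(a)$. Let $e\in\wh\BZ$ be the idempotent that equals $1$ in $\BZ_\ell$ and $0$ in all other factors, so that $x^e$ is the $\ell$-part of $x$. We claim that in each $\pi/K$, the element $x^e$ is conjugate to a power of $a$.

Let $m$ be the order of $x$ in $\pi/K$. There is nothing to prove unless $\ell$ divides $m$. Let $V\subset\pi$ be the preimage of the cyclic group $\langle x\rangle\subset\pi/K$, and $\Sigma_V$ the corresponding cover. Then $x\in\wh V$, so $x$ has a class $\xi\in H_1(\Sigma_V,\BZ_\ell)$.

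By hypothesis $[x]_K\in L_K(a)$. Projecting to $\Sigma_V$, we see that $m\xi$ lies in the span of the components of the preimage of $a$ in $\Sigma_V$. This span is a direct summand, so it contains $\xi$. The homomorphism $V\to\langle x\rangle\to\BZ/\ell\BZ$ sending $x$ to $1$ is non-zero on $\xi$, and hence on one of these components. That component is represented by an element $ya^ry^{-1}$ of $V$. Its image in $\langle x\rangle$ generates a subgroup containing the Sylow $\ell$-subgroup, and so containing $x^e$. This proves the claim.

By compactness, $x^e=ya^\mu y^{-1}$ for some $y\in\wh\pi$ and $\mu\in\wh\BZ$. Since $h$ acts trivially on $H\otimes\wh\BZ$, we must have $\mu=e$. Now fix $K$. The elements $a$ and $x$ have the same order $m$ in $\pi/K$, and $e$ acts as the identity on $H_K$. So $[x]_K$ is the class of $x^{em}=ya^{em}y^{-1}$, which is $y[a]_K$. This completes Step 1.

\medskip
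Call $K$ {\em adapted} if $K$ lies in the kernel of $\pi\to H/mH$, where $m$ is the exponent of $\pi/K$. Intersecting any $K$ with this kernel gives an adapted subgroup, so the adapted subgroups are cofinal. Fix an adapted $K$, put $Q=\pi/K$, and let $C_i\subset Q$ be the cyclic group generated by $a_i$. Each $C_i$ embeds in $H/mH$, and the images are independent. Hence, for distinct $i,j,k$ and for $u_i\in C_i$, $u_j\in C_j$, $u_k\in C_k$,
\begin{equation}\label{triangle}
u_iu_ju_k=1\quad\Longrightarrow\quad u_i=u_j=u_k=1 .
\end{equation}
In particular, cosets $yC_i$ and $y'C_j$ have at most one point in common. Moreover, if three cosets of $C_i$, $C_j$ and $C_k$ meet pairwise, in points $u,v,w$, then (\ref{triangle}) applied to $(u^{-1}v)(v^{-1}w)(w^{-1}u)=1$ shows that $u=v=w$.

Identify the fiber of $\Sigma_K$ over the base point with $Q$. The lift of $a_i$ through $y$ meets this fiber in $yC_i$, and lifts of different $a_i$ meet only in this fiber. Therefore, for $i\neq j$,
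\begin{equation}\label{meet}
y[a_i]_K\cdot y'[a_j]_K\neq0\quad\Longleftrightarrow\quad yC_i\cap y'C_j\neq\emptyset .
\end{equation}

\medskip
\noindent{\bf Step 2.} {\em The automorphism of $Q$ induced by $h$ is inner.}

\smallskip
Since $h$ preserves the intersection form, Step 1 and (\ref{meet}) show that the cosets $y_iC_i$ meet pairwise. By the above they have a common point $u$. After composing $h$ with conjugation by a lift of $u^{-1}$, we may assume that $h[a_i]_K=[a_i]_K$ for all $i$.

The deck transformation $a_i$ fixes $[a_i]_K$. So the deck transformation $x=h(a_i)$ fixes $h[a_i]_K=[a_i]_K$. Choose $j$ and $k$ with $i,j,k$ distinct. By (\ref{meet}), the three cosets $xC_i$, $C_j$ and $C_k$ meet pairwise, and hence have a common point. As $C_j\cap C_k=\{1\}$, this gives $x\in C_i$. But $x$ and $a_i$ have the same image in $H/mH$, in which $C_i$ embeds. Thus $h(a_i)=a_i$ in $Q$ for all $i$, which completes Step 2.

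\medskip
We have shown that $h$ is inner on $\pi/K$ for a cofinal family of subgroups $K$. By compactness, $h$ is inner on $\wh\pi$.\qed

\section{Proof of Theorem \ref{good}}

In this section $\ell$ is any prime. Cohomology has coefficients in $\BF_\ell$ unless otherwise indicated, and is continuous for profinite groups.

\begin{proposition}\label{spectral}
Let $1\to N\to\Gamma\to\Lambda\to1$ be exact, with $N$ finitely generated and $\Gamma$, $\Lambda$ of type $FP_\infty$. Let $Z$ be the kernel of $\wh N\to\wh\Gamma$. If $H^3(\wh\Lambda)$ is infinite and $H^3(\wh\Gamma)$ is finite, then $\Hom(Z,\BF_\ell)$ is infinite.
\end{proposition}

\begin{proof}
Let $\overline N=\wh N/Z$ be the closure of $N$ in $\wh\Gamma$, and consider the Hochschild--Serre spectral sequence of $1\to\overline N\to\wh\Gamma\to\wh\Lambda\to1$. By hypothesis $E_2^{3,0}$ is infinite and $E_\infty^{3,0}$ is finite. The only differentials arriving at this position start at $(1,1)$ and at $(0,2)$. Now $E_2^{1,1}=H^1(\wh\Lambda,H^1(\overline N))$ is finite, because $\Lambda$ and $N$ are finitely generated. Hence $E_2^{0,2}=H^2(\overline N)^\Lambda$ is infinite.

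In the spectral sequence of the discrete extension, the terms $E_\infty^{0,2}$, $E_2^{2,1}$ and $E_2^{3,0}$ are all finite. Therefore $E_2^{0,2}=H^2(N)^\Lambda$ is finite.

It follows that $H^2(\overline N)\to H^2(N)$ has infinite kernel. This map factors through $H^2(\wh N)\to H^2(N)$, which is injective for every group (see \cite[I.2.6]{Ser}). So $H^2(\overline N)\to H^2(\wh N)$ has infinite kernel. By Lemma \ref{central} the subgroup $Z$ is central, and the five-term exact sequence identifies this kernel with a quotient of $\Hom(Z,\BF_\ell)$.
\end{proof}

The following is well known. Classes of this kind were used by Hill \cite{Hi} to construct extensions of arithmetic groups that are not residually finite.

\begin{lemma}\label{hill}
If $\Lambda$ is $\Sp(2g,\BZ)$, or $\SL(n,\BZ)$ with $n\geq3$, then $H^3(\wh\Lambda)$ is infinite.
\end{lemma}

\begin{proof}
Write $\Lambda=\mathbf G(\BZ)$. By \cite{BMS} we have $\wh\Lambda=\prod_p\mathbf G(\BZ_p)$, so $H^3(\wh\Lambda)$ contains $\bigoplus_pH^3(\mathbf G(\BZ_p))$. For $p\neq\ell$ the kernel of reduction modulo $p$ is a pro-$p$ group, and thus $H^3(\mathbf G(\BZ_p))=H^3(\mathbf G(\BF_p))$. It suffices to show that this group is non-zero for the infinitely many primes $p\equiv1\pmod\ell$.

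For such $p$, the group $\mathbf G(\BF_p)$ contains a cyclic subgroup $C$ of order $\ell$, generated by a diagonal matrix with eigenvalues $\omega,\omega^{-1},1,\dots,1$. The Brauer lift of the standard representation is a virtual complex representation of $\mathbf G(\BF_p)$ \cite{Gr}. Its restriction to $C$ is the sum of a faithful character, the inverse character and a trivial representation. So its second Chern class restricts to $-t^2\neq0$ in $H^4(C,\BZ)$, where $t$ generates $H^2(C,\BZ)$. Hence the finite group $H^4(\mathbf G(\BF_p),\BZ)$ contains an element of order $\ell$. This element is the Bockstein of a non-zero class in $H^3(\mathbf G(\BF_p))$.
\end{proof}

To prove Theorem \ref{good}, apply Proposition \ref{spectral} to the sequence
\[
1\to\I_g\to\Gamma_g\to\Sp(2g,\BZ)\to1 .
\]
The groups $\Gamma_g$ and $\Sp(2g,\BZ)$ are of type $FP_\infty$. If $\Gamma_g$ is good, then $H^3(\wh\Gamma_g)=H^3(\Gamma_g)$ is finite. By Lemma \ref{hill}, the closed central subgroup $Z$ of $\wh\I_g$ then has infinitely many continuous homomorphisms to $\BF_\ell$. Closed subgroups of finitely generated abelian pro-$\ell$ groups are finitely generated. So the Sylow $\ell$-subgroup of $Z(\wh\I_g)$ is not finitely generated.

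For $\Out(F_n)$, argue in the same way with the preimage of $\SL(n,\BZ)$. This subgroup has index two, so it is of type $FP_\infty$, and is good if $\Out(F_n)$ is. The kernel $\IO_n$ is finitely generated by a theorem of Magnus.\qed

\section{Final comments}\label{final}

\subsection{Homology spheres}

Let $K$ be the intersection of all subgroups of index at most $n$ in $\pi$, and let $\Gamma'$ be the kernel of $\Gamma_g\to\Out(\pi/K)$. Regluing $S^3$ by an element of $\Gamma'$ does not change the homomorphisms from the fundamental group to groups of order at most $n$. So Theorem \ref{casson} has the following consequence. Given positive integers $k$ and $n$ and any integer $m$, there is a homology sphere with Casson invariant $m$, obtained by regluing the genus $3$ splitting of $S^3$ by an element of $J_k$, whose fundamental group has no non-trivial quotient of order at most $n$.

\subsection{What remains open}

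Questions 1 and $1'$ are not answered here. Theorem \ref{congruence} shows that a positive solution of the congruence subgroup problem would answer both in the affirmative. It would also show that $Z(\wh\I_g)$ is exactly the kernel of $\wh\I_g\to\wh\Gamma_g$, and that this kernel contains $\Phi(\wh\I_g)$.

We have not computed that kernel. The proof of Theorem \ref{good} gives an unconditional alternative: for each prime $\ell$, either $H^3(\wh\Gamma_g,\BF_\ell)$ is infinite, or the Sylow $\ell$-subgroup of the kernel is not finitely generated. So if the Casson invariant accounts for the whole kernel, or for a subgroup of finite index in it, then $\Gamma_g$ is not good.

\medskip
\noindent{\bf Question:} {\em Is the kernel of $\wh\I_g\to\wh\Gamma_g$ topologically finitely generated?}

\end{document}
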